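# A SHORT PROOF OF THE PLUG-IN EMPIRICAL LIKELIHOOD THEOREM

Claude

*Autonomous unpublished manuscript*

This article gives a short proof of the general empirical likelihood theorem of Hjort, McKeague and Van Keilegom, which covers plug-in estimates, nonstandard rates and dependent data. A single least squares fit traps the likelihood ratio between two explicit products, and both products have the same quadratic approximation. The proof needs no convex hull argument, no Lagrange multiplier and no duality theorem. We also use the resulting inequality to give a self-contained proof of the companion theorem for a growing number of estimating equations.

**1. Introduction.** Empirical likelihood (EL) is calibrated by the fact that minus twice its logarithm is close to a quadratic form in the estimating functions [Owen (1990, 2001)]. Hjort, McKeague and Van Keilegom (2009), henceforth HMV, established this under a few generic conditions that allow for estimated nuisance parameters and slow rates of convergence. That result is their Theorem 2.1, and our purpose is to prove it in full generality by a simpler argument.

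The established proofs are built around the Lagrange multiplier that solves the EL problem. One first proves or assumes that the origin is interior to the convex hull of the estimating functions. One then represents the optimal weights through the multiplier and bounds its norm. Finally, one expands the multiplier, as Owen does, or approximates the dual criterion uniformly on a ball containing it, as HMV do. Peng and Schick (2013), Lemmas 5.1 and 5.2, turned Owen's route into deterministic inequalities, and discovered that the existence condition of HMV follows from the other conditions. Theirs is the closest earlier result to the inequality proved here.

There are also arguments that work directly with the weights. Duchi, Glynn and Namkoong (2021) compare divergence balls with approximately quadratic ones in order to study functionals. Namkoong (2026) uses explicit minimum-norm weights for the quadratic divergence, leaving the passage to other divergences, EL among them, to further Taylor expansions.

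Our argument never locates the optimum. Regress the constant 1 on the estimating functions, and call the fitted values $t_i$. The residuals $1-t_i$, once normalized, are admissible weights, which bounds the EL from below. The numbers $1+t_i$ bound it from above, by the inequality of arithmetic and geometric means. The logarithms of the two bounds agree to second order, and this proves the theorem.

Section 2 states the plug-in theorem and the inequality behind it. Section 3 treats growing dimensions, and Section 4 comments on scope. All proofs are in the Appendix, where the first two make up the entire proof of the plug-in theorem.

**2. Plug-in empirical likelihood without multipliers.** Given $x_1,\dots,x_n\in\mathbb R^p$, call a weight vector $w$ *admissible* if

$$w_i>0\ \text{ for all } i,\qquad \sum_{i=1}^n w_i=1,\qquad \sum_{i=1}^n w_ix_i=0 .$$

Let $\mathrm{EL}(x_1,\dots,x_n)$ be the supremum of $\prod_{i=1}^n(nw_i)$ over admissible $w$. It is zero if no such $w$ exists, and then $-2\log \mathrm{EL}=\infty$.

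In the plug-in problem there are observations $X_1,\dots,X_n$, a $p$-dimensional estimating function $m_n$, a true parameter value $\theta_0$ and an estimator $\hat h$ of a nuisance parameter. We write

$$X_{n,i}=m_n(X_i,\theta_0,\hat h),\qquad \mathrm{EL}_n(\theta_0,\hat h)=\mathrm{EL}(X_{n,1},\dots,X_{n,n}).$$

No independence is assumed.

2.1. *Main result.* Fix $p$, and put $U_n=\sum_{i=1}^n X_{n,i}$ and $V_n=\sum_{i=1}^n X_{n,i}X_{n,i}^\top$. Let $a_n$ be positive constants, $U$ a random vector and $V_2$ a positive definite matrix. With $\|\cdot\|$ the Euclidean norm, the conditions of HMV are:

(A0) $P\{\mathrm{EL}_n(\theta_0,\hat h)=0\}\to0$.

(A1) $U_n\to_d U$.

(A2) $a_nV_n\to_{\rm pr}V_2$.

(A3) $a_n\max_{i\le n}\|X_{n,i}\|\to_{\rm pr}0$.

THEOREM 2.1. *Under* (A1)–(A3), *condition* (A0) *holds and*

$$-2a_n^{-1}\log\mathrm{EL}_n(\theta_0,\hat h)=U_n^\top(a_nV_n)^{-1}U_n+o_{\rm pr}(1)\to_d U^\top V_2^{-1}U. \tag{1}$$

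This contains Theorem 2.1 of HMV, who also assume (A0), that $a_n$ is bounded away from zero and that $U$ is nondegenerate. It is an immediate consequence of the following deterministic inequality.

PROPOSITION 2.1. *Let $x_1,\dots,x_n\in\mathbb R^p$, let $u=\sum_i x_i$, and suppose that $V=\sum_i x_ix_i^\top$ is invertible. Put*

$$t_i=x_i^\top V^{-1}u,\qquad Q=u^\top V^{-1}u,\qquad \delta=\max_i|t_i| .$$

*If $\delta\le1/3$, then $\mathrm{EL}=\mathrm{EL}(x_1,\dots,x_n)$ satisfies*

$$0<e^{Q}\prod_{i=1}^n(1-t_i)\le \mathrm{EL}\le\prod_{i=1}^n(1+t_i)^{-1} \tag{2}$$

*and*

$$|-2\log\mathrm{EL}-Q|\le\sum_{i=1}^n|t_i|^3\le\delta Q. \tag{3}$$

2.2. *Remarks.* We record where the ingredients come from and how the inequality compares with earlier ones.

REMARK 2.1. Each half of (2) has a familiar origin. The weights proportional to $1-t_i$ are those of Euclidean likelihood [Owen (1991)]. They also occur as implied probabilities in econometrics [Back and Brown (1993), Newey and Smith (2004)]. The upper bound is the elementary, weak half of EL duality [cf. Mykland (1995)], evaluated at the vector $V^{-1}u$, which also appears in the proof of HMV. That vector is the first Newton step from zero for the dual problem, and drawing a primal and a dual bound from one Newton step is a known device for logarithmic barriers [Boyd and Vandenberghe (2004), Chapter 11]. What we add is the observation that these two bounds already match closely enough to prove the theorem.

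REMARK 2.2. Peng and Schick (2013) require the smallest eigenvalue of $V$ to exceed $5\|u\|\max_i\|x_i\|$. This implies $\delta<1/5$, so Proposition 2.1 applies whenever their lemma does. Their error bounds involve the extreme eigenvalues of $V$. In contrast, (3) is invariant under nonsingular linear transformations of the $x_i$, as is the EL itself. The redundancy of (A0) is their finding. Here it needs no separate argument, because admissible weights are exhibited.

**3. Empirical likelihood in growing dimensions.** Since (3) has no constant depending on $p$, it can be used unchanged when $p=p_n\to\infty$. For each $n$, let $X_{n,1},\dots,X_{n,n}$ now be i.i.d. in $\mathbb R^p$, with mean zero and variance matrix $\Sigma_n$. Write $\bar X_n$ for their average and $S_n=n^{-1}\sum_iX_{n,i}X_{n,i}^\top$, and put

$$T_n=-2\log \mathrm{EL}(X_{n,1},\dots,X_{n,n}),\qquad T_n^*=n\bar X_n^\top S_n^{-1}\bar X_n .$$

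The value given to $T_n^*$ when $S_n$ is singular is immaterial.

3.1. *Main result.* The following is Theorem 4.1 of HMV.

THEOREM 3.1. *Let $p\to\infty$, and let the eigenvalues of $\Sigma_n$ be bounded away from zero and infinity. Assume one of the following:*

(a) *the components of $X_{n,i}$ are uniformly bounded, and $p^3/n\to0$;*

(b) *for some $q>2$ their $q$th absolute moments are uniformly bounded, and $p^{3+6/(q-2)}/n\to0$.*

*Then*

$$(T_n-T_n^*)/p^{1/2}\to_{\rm pr}0\qquad\text{and}\qquad (T_n^*-p)/(2p)^{1/2}\to_d \mathrm N(0,1). \tag{4}$$

3.2. *Remarks.* The two statements in (4) have different sources. The first comes from Proposition 2.1, and the second is a central limit theorem.

REMARK 3.1. The original proof passes through results requiring fourth and sixth moments (HMV, Lemma 4.4 and Proposition 4.2). Peng and Schick (2018) repaired a gap in it by means of a martingale central limit theorem for quadratic forms. Our proof covers every $q>2$ at once, using the replacement method of Lindeberg (1922). We apply that method to smooth functions of the norm, whose derivatives have dimension-free bounds. Such test functions are standard in normal approximation over balls; see, for example, Bentkus (2003).

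REMARK 3.2. We make no attempt to improve the growth conditions. Faster growth of $p$ is allowed in certain cases by Chen, Peng and Qin (2009) and Peng and Schick (2013).

**4. Concluding remarks.**

4.1. *Random limiting matrices.* Suppose (A1) and (A2) are replaced by $(U_n,a_nV_n)\to_d(U,V_2)$, where $V_2$ is random and almost surely positive definite. The proof of Theorem 2.1 then goes through with the continuous mapping theorem in place of Slutsky's lemma.

4.2. *Scope.* The bootstrap theorem of HMV relies on their Theorem 2.1 only through the expansion (1), so the present proof can be substituted there. We do not reprove the bootstrap part. Nor do we treat the limit law of the Lagrange multiplier, which our argument never constructs.

## APPENDIX

PROOF OF PROPOSITION 2.1. We have $\sum_i(1-t_i)x_i=u-VV^{-1}u=0$. Also $\sum_it_i=u^\top V^{-1}u$ and $\sum_it_i^2=u^\top V^{-1}VV^{-1}u$, so

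$$\sum_it_i=\sum_it_i^2=Q. \tag{5}$$

The weights $w_i=(1-t_i)/(n-Q)$ are therefore admissible. Since $1-Q/n\le e^{-Q/n}$, they give

$$\mathrm{EL}\ge(1-Q/n)^{-n}\prod_i(1-t_i)\ge e^Q\prod_i(1-t_i)>0 .$$

For any admissible $w$ we have $\sum_iw_it_i=0$, so the positive numbers $nw_i(1+t_i)$ have arithmetic mean 1. Their product is thus at most 1, which gives $\mathrm{EL}\le\prod_i(1+t_i)^{-1}$. This proves (2).

For $|t|\le1/3$, the logarithmic series yields

$$|2\log(1+t)-2t+t^2|\le\frac{2|t|^3}{3(1-|t|)}\le|t|^3 .$$

Apply this at $t=\pm t_i$, and put $R=\sum_i|t_i|^3$. By (5) and (2),

$$Q-R\le2\sum_i\log(1+t_i)\le-2\log\mathrm{EL}\le-2Q-2\sum_i\log(1-t_i)\le Q+R .$$

Finally, $R\le\delta\sum_it_i^2=\delta Q$. □

PROOF OF THEOREM 2.1. By (A2), $V_n$ is invertible with probability tending to 1. Let $Q_n$ and $\delta_n$ be the quantities of Proposition 2.1 for $x_i=X_{n,i}$. By (A1)–(A3) and Slutsky's lemma,

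$$Q_n/a_n=U_n^\top(a_nV_n)^{-1}U_n\to_dU^\top V_2^{-1}U$$

and

$$\delta_n\le\|(a_nV_n)^{-1}U_n\|\cdot a_n\max_i\|X_{n,i}\|\to_{\rm pr}0 .$$

So the proposition applies with probability tending to 1. Then (2) gives (A0), and (3) shows that $-2a_n^{-1}\log\mathrm{EL}_n(\theta_0,\hat h)$ differs from $Q_n/a_n$ by at most $\delta_nQ_n/a_n=o_{\rm pr}(1)$. □

PROOF OF THEOREM 3.1. Replacing $X_{n,i}$ by $Y_i=\Sigma_n^{-1/2}X_{n,i}$ changes neither $T_n$ nor $T_n^*$. Let $Y=Y_1$, so that $\mathrm EY=0$, $\mathrm EYY^\top=I_p$ and $\mathrm E\|Y\|^2=p$. Put $W=n^{-1/2}\sum_iY_i$ and $S=n^{-1}\sum_iY_iY_i^\top$. Below, $C$ denotes constants not depending on $n$.

*Step 1: A truncation level.* We choose $K=K_n>0$ such that, with $\beta=\mathrm E\|Y\|^2I\{\|Y\|>K\}$,

$$\varepsilon:=pK/\sqrt n\to0\qquad\text{and}\qquad n\beta/K^2\to0. \tag{6}$$

In case (a) we have $\|Y\|\le Cp^{1/2}$. Take $K$ equal to this bound, so that $\beta=0$ and $\varepsilon=C(p^3/n)^{1/2}$.

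In case (b), Jensen's inequality gives $\mathrm E\|Y\|^q\le Cp^{q/2}$. With $\rho=p^{3+6/(q-2)}/n$, it follows that

$$n\beta/K^2\le Cnp^{q/2}K^{-q}=C\varepsilon^{-q}\rho^{(q-2)/2}.$$

Choosing $K$ so that $\varepsilon=\rho^{(q-2)/(4q)}$ gives (6).

In both cases $p^3/n\to0$, and (6) implies $\beta=o(K^2/n)=o(p^{-2})$.

*Step 2: The quadratic approximation.* The event $\{\max_i\|Y_i\|\le K\}$ fails with probability at most $n\beta/K^2\to0$. On this event $S$ equals $S'=n^{-1}\sum_iY_iY_i^\top I\{\|Y_i\|\le K\}$. In the Frobenius norm, for which $\|yy^\top\|_F=\|y\|^2$, we have $\|\mathrm ES'-I_p\|_F\le\beta$ and

$$\mathrm E\|S'-\mathrm ES'\|_F^2\le n^{-1}\mathrm E\|Y\|^4I\{\|Y\|\le K\}\le K^2p/n=\varepsilon^2/p .$$

Hence $\|S-I_p\|_F=o_{\rm pr}(p^{-1/2})$. So $S$ is invertible with probability tending to 1, and $S^{-1}-I_p$ has operator norm $o_{\rm pr}(p^{-1/2})$. Since $\mathrm E\|W\|^2=p$,

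$$T_n^*=W^\top S^{-1}W=\|W\|^2+o_{\rm pr}(p^{1/2})=O_{\rm pr}(p). \tag{7}$$

Now take $x_i=Y_i$ in Proposition 2.1. Then $Q=T_n^*$ and, with probability tending to 1,

$$\delta\le\|S^{-1}W\|\,K/\sqrt n=O_{\rm pr}(p^{1/2})\,\varepsilon/p=o_{\rm pr}(p^{-1/2}).$$

By (3) and (7), $T_n-T_n^*=o_{\rm pr}(p^{1/2})$, which is the first part of (4).

*Step 3: The normal limit.* Fix a smooth $g:\mathbb R\to\mathbb R$ with compact support, and let $F(w)=g(\|w\|-p^{1/2})$. For large $p$, $F$ vanishes on $\{\|w\|\le2\}$, and hence is smooth.

For a unit vector $v$, put $r(s)=\|w+sv\|$. Where $r>0$ we have $|r'|\le1$, and differentiating $r^2$ gives $rr''=1-(r')^2$ and $rr'''=-3r'r''$. Thus $|r''|\le1$ and $|r'''|\le3$ wherever $r\ge1$. The second and third derivatives of $F$ along unit directions are therefore bounded by a constant depending only on $g$. By Taylor's formula, for all $w$ and $y$,

$$\bigl|F(w+y)-F(w)-y^\top\nabla F(w)-\tfrac12y^\top\nabla^2F(w)y\bigr|\le C\min(\|y\|^2,\|y\|^3). \tag{8}$$

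Let $G,G_1,\dots,G_n$ be independent $\mathrm N_p(0,I_p)$ vectors, independent of the $Y_i$. Put $W_i=n^{-1/2}(\sum_{j<i}G_j+\sum_{j>i}Y_j)$. Telescoping gives

$$\mathrm EF(W)-\mathrm EF(G)=\sum_{i=1}^n\mathrm E\{F(W_i+Y_i/\sqrt n)-F(W_i+G_i/\sqrt n)\}.$$

Expand each term about $W_i$ using (8). The polynomial parts cancel in expectation, because $Y_i$ and $G_i$ are independent of $W_i$ and have the same first two moments. For the remainder involving $Y_i$, use the quadratic bound when $\|Y_i\|>K$ and the cubic bound otherwise. As $\mathrm E\|G\|^3\le(p^2+2p)^{3/4}$, we obtain

$$|\mathrm EF(W)-\mathrm EF(G)|\le C\{\beta+Kp/\sqrt n+(p^3/n)^{1/2}\}\to0 .$$

The central limit theorem for $\|G\|^2\sim\chi_p^2$ and the delta method give $\|G\|-p^{1/2}\to_d\mathrm N(0,1/2)$. Since $g$ was arbitrary and this limit is a probability distribution, also $\xi_n=\|W\|-p^{1/2}\to_d\mathrm N(0,1/2)$. Therefore

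$$\frac{\|W\|^2-p}{(2p)^{1/2}}=\sqrt2\,\xi_n+\frac{\xi_n^2}{(2p)^{1/2}}\to_d\mathrm N(0,1).$$

Together with (7), this proves the second part of (4). □

## REFERENCES

BACK, K. and BROWN, D. P. (1993). Implied probabilities in GMM estimators. *Econometrica* **61** 971–975.

BENTKUS, V. (2003). On the dependence of the Berry–Esseen bound on dimension. *J. Statist. Plann. Inference* **113** 385–402.

BOYD, S. and VANDENBERGHE, L. (2004). *Convex Optimization*. Cambridge Univ. Press.

CHEN, S. X., PENG, L. and QIN, Y.-L. (2009). Effects of data dimension on empirical likelihood. *Biometrika* **96** 711–722.

DUCHI, J., GLYNN, P. and NAMKOONG, H. (2021). Statistics of robust optimization: A generalized empirical likelihood approach. *Math. Oper. Res.* **46** 946–969.

HJORT, N. L., MCKEAGUE, I. W. and VAN KEILEGOM, I. (2009). Extending the scope of empirical likelihood. *Ann. Statist.* **37** 1079–1111.

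LINDEBERG, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. *Math. Z.* **15** 211–225.

MYKLAND, P. A. (1995). Dual likelihood. *Ann. Statist.* **23** 396–421.

NAMKOONG, H. (2026). Empirical likelihood for nonsmooth functionals. arXiv:2603.27743.

NEWEY, W. K. and SMITH, R. J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. *Econometrica* **72** 219–255.

OWEN, A. B. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* **18** 90–120.

OWEN, A. B. (1991). Empirical likelihood for linear models. *Ann. Statist.* **19** 1725–1747.

OWEN, A. B. (2001). *Empirical Likelihood*. Chapman and Hall/CRC, Boca Raton, FL.

PENG, H. and SCHICK, A. (2013). Empirical likelihood approach to goodness of fit testing. *Bernoulli* **19** 954–981.

PENG, H. and SCHICK, A. (2018). Asymptotic normality of quadratic forms with random vectors of increasing dimension. *J. Multivariate Anal.* **164** 22–39.
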